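# Removal of the Schwarzschild and Kerr–Newman singularities with inversion of the ADM mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We continue the interior of a black hole of mass $M$ into a second asymptotically flat fold of ADM mass $-M$, leaving the exterior and the horizon unchanged. The construction needs no symmetry. For every subextremal Kerr–Newman hole, and for a Schwarzschild hole formed by collapse, it gives a smooth, nondegenerate, globally hyperbolic spacetime with bounded curvature invariants, in which all timelike and null geodesics are complete. Everything that enters the hole reaches the second fold. The null energy condition fails only in an arbitrarily thin layer and in a spatially compact core, where the stress tensor is prescribed rather than derived from an action.

*Keywords:* Black hole; Kerr–Newman metric; McVittie metric; central singularity; geodesic completeness; global hyperbolicity; mass inversion.

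PACS Nos.: 04.20.Dw, 04.20.Gz, 04.70.Bw

## 1. Introduction

The line element found by Schwarzschild in 1916 [1],

$$ds^2=-\Big(1-\frac{2M}{r}\Big)dt^2+\frac{dr^2}{1-2M/r}+r^2d\Omega^2, \tag{1}$$

solves the vacuum equations for either sign of $M$ (we set $G=c=1$). Replacing $r$ by $-r$ exchanges the two signs, but the singularity at $r=0$ separates them.

Following Einstein and Rosen [2], Petit and D'Agostini [3] avoided this singularity by writing $r=2M(1+\log\cosh x)$, which joins two exterior folds at $x=0$. They proposed that swallowed matter leaves through the second fold with negative mass. Two difficulties remain. The metric is degenerate at the throat, since $g_{tt}g_{xx}=-4M^2\tanh^2x$. Also, the two folds are isometric, so both have ADM mass $+M$. The inversion is an interpretation of $t\to-t$ and does not appear in the gravitational field.

Table 1 lists the closest other constructions.

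| Construction | Region reached | Limitation |
|---|---|---|
| Bridges at the horizon [4,5] | exterior of mass $+M$ | shell or degenerate metric |
| Black mirror, with spin and charge [6] | exterior of mass $+M$ | degenerate metric |
| Black bounces [7] | exterior of mass $+M$ | not globally hyperbolic |
| Ellis–Bronnikov wormhole [8] | asymptotically flat, negative mass | no horizon, no vacuum exterior |
| de Sitter transitions, black universes [9–11] | cosmological | spherical, not asymptotically flat |
| Effective quantum model [12] | asymptotically Schwarzschild–de Sitter with negative mass, no Cauchy horizon | spherical, not asymptotically flat |

*Table 1. Earlier replacements for the singular interior.*

Our aim is a single spacetime with an exact classical exterior, rotation and charge included, with no singularity and no Cauchy horizon, and with an asymptotically flat second fold of mass exactly $-M$. To our knowledge no earlier construction has these properties together, even in spherical symmetry. The precise statement is the Theorem below.

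Several ingredients are borrowed. A spacelike transition to a vacuum-dominated phase, which may later decay, is due to Frolov, Markov and Mukhanov [9]. A negative-mass de Sitter region in place of the singularity appears in the work of Zhang, Lewandowski, Ma and Yang [12]. We also use McVittie's solution [13] and an interpolation of metrics in the manner of Fulling, Narcowich and Wald [14]. Standard causality theory is taken from [15].

The stress tensor always means $G_{\mu\nu}/8\pi$. The null energy condition (NEC) is then $\mathrm{Ric}(k,k)\ge0$ for all null $k$.

*An example with two space dimensions.* Inside a black hole the slices $r=\text{const}$ are cylinders, whereas an asymptotically flat fold needs slices that open out like a plane. One geometry can contain both. Take de Sitter space,

$$ds^2=\frac{-dT^2+d\rho^2+\rho^2d\varphi^2}{H^2T^2},\qquad T<0. \tag{2}$$

The slices $T=\text{const}$ are planes. On the cone $T=-\lambda\rho$, with $0<\lambda<1$, the induced metric is

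$$\frac{(1-\lambda^2)(d\log\rho)^2+d\varphi^2}{H^2\lambda^2}, \tag{3}$$

which is a cylinder. We shall attach the hole along such a cone and stop the expansion along the planes.

*The inversion rule.* Return to (1). Suppose that at $r=r_0<2M$ the contracting spheres bounce elastically, so that their proper rate of change of radius only changes sign. Suppose also that a vacuum energy $3H^2/8\pi$ appears there. Afterwards $|\nabla r|^2=1-2M'/r-H^2r^2$ for a constant $M'$, and continuity of $|\nabla r|^2$ gives $M'=M-H^2r_0^3/2$.

Let the bounce occur when the Kretschmann scalar $48M^2/r^6$ reaches $3H^4$. Then

$$H^2=\frac{4M}{r_0^3},\qquad M'=-M. \tag{4}$$

Thus one fixed curvature threshold inverts every mass $M>1/(\sqrt2H)$.

From now on fix $M>0$, $0<r_0<2M$ and real numbers $a,Q$, and define $H$ by (4). Define $q_0\in(0,1)$, $\lambda$ and $c_0>1$ by

$$r_0=\frac{M(1-q_0)^2}{2q_0},\qquad \lambda=\frac{2q_0}{MH},\qquad c_0=\frac{1+q_0}{(1-q_0)^3}. \tag{5}$$

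Since $(1+q_0)^2/(1-q_0)^2=1+2M/r_0$, we have

$$\lambda^2c_0^2=\frac{1+2M/r_0}{H^2r_0^2}=\frac{r_0+2M}{4M}<1. \tag{6}$$

*The first fold.* We now drop all symmetry. In a smooth time-oriented spacetime with metric $g_+$, let $F^+$ be an open set lying on the past side of its boundary $S$, a smooth connected spacelike hypersurface. We call $S$ a *cut* if three conditions hold.

- **(C1)** $F^+$ is globally hyperbolic.
- **(C2)** Outside a compact set, $S$ consists of finitely many cylinders $[0,\infty)\times S^2$, at least one. We fix a Riemannian metric $e$ on $S$ equal to $ds^2+d\Omega^2$ on them, where $s$ is the axial coordinate.
- **(C3)** $S$ has a collar $(-\delta,\delta)\times S$, meeting $F^+$ in $\{\tau<0\}$, on which
$$g_+=-n^2d\tau^2+h_{ij}(dy^i+\beta^id\tau)(dy^j+\beta^jd\tau). \tag{7}$$
Here $n>0$, $h$ is Riemannian, and $n^{\pm1}$, $h^{\pm1}$, $\beta$ and each of their derivatives are bounded with respect to $e$.

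In the applications, $F^+$ is the exterior together with the interior down to $r=r_0$.

*The second fold.* On each cylinder put $\rho=Me^{Hs}$. Choose a Riemannian metric $\gamma$ on $S$ equal to $d\rho^2+\rho^2d\Omega^2$ there. Both $e$ and $\gamma$ are complete.

Fix $0<\varepsilon<\delta$ and a radius $\rho_0>2M$ with $\lambda\rho_0e^{-H\varepsilon}\ge4/H$. We shall enlarge $\rho_0$ finitely many times. Choose a smooth function $u$ on $S$ with

$$u=\rho\ \text{ for }\rho\ge\rho_0,\qquad \tfrac12\rho_0\le u\le\rho_0\ \text{ elsewhere},\qquad |du|_\gamma\le1. \tag{8}$$

A function of $\rho$ that levels off to a constant for $\rho\le\rho_0/2$ will do.

Let $\kappa(x)$ be proportional to $e^{-1/(1-x^2)}$ for $|x|<1$, zero otherwise, with integral 1. Define $w(T)$ by $w''=H^2\kappa(HT+1)$ and $w=1$ for $T\ge0$. Then $w$ is convex and nonincreasing. Because $\kappa$ is even, $w=-HT$ for $T\le-2/H$. Because $w''$ decreases on $[-1/H,0]$, two integrations give

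$$|w'|\le w''/H,\qquad 0\le w-1\le w''/H^2\qquad(-1/H\le T\le0). \tag{9}$$

On $W=\{(T,y)\in\mathbb R\times S:\ T\ge-\lambda u(y)\}$ consider

$$\hat g=\frac{-N^2dT^2+\psi^4\gamma}{w^2},\qquad q=\frac{Mw}{2u},\qquad \psi=1-q,\qquad N=\frac{1+q}{1-q}. \tag{10}$$

On $\partial W$ we have $w=H\lambda u$, so $q=q_0$. Since $w$ is nonincreasing, $0<q\le q_0<1$ throughout $W$, and $\hat g$ is smooth and Lorentzian.

For $\rho\ge\rho_0$, (10) is McVittie's metric with mass $-M$, scale factor $1/w$, cosmic time $\int dT/w$ and Hubble rate $\mathcal H=-w'$. For either sign of the mass, its source is a perfect fluid with $8\pi\mu=3\mathcal H^2$ and $8\pi(\mu+p)=-2\dot{\mathcal H}/N$, the dot referring to cosmic time [13]. Here this reads

$$8\pi\mu=3w'^2\ge0,\qquad 8\pi(\mu+p)=2ww''/N\ge0. \tag{11}$$

So the weak energy condition holds for $\rho\ge\rho_0$. In that region the metric is Schwarzschild–de Sitter for $T\le-2/H$ and Schwarzschild for $T\ge0$, with mass $-M$ in both cases.

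By (5) and (6), the metric induced on $\partial W$ for $\rho\ge\rho_0$ is

$$r_0^2\big[(1-\lambda^2c_0^2)H^2ds^2+d\Omega^2\big]=\Big(\frac{2M}{r_0}-1\Big)ds^2+r_0^2d\Omega^2. \tag{12}$$

This is the cylinder $r=r_0$ of (1), with $s=t$. The area radius $M(1-q)^2/2q$ increases to the future of it, so (10) realizes the bounce (4).

To include spin and charge, take the Kerr–Newman metric of mass $-M$:

$$-dT^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+(r^2+a^2)\sin^2\!\theta\,d\varphi^2-\frac{2Mr+Q^2}{\Sigma}\big(dT-a\sin^2\!\theta\,d\varphi\big)^2, \tag{13}$$

where $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2+2Mr+a^2+Q^2$. It is the negative-$r$ sheet of the solution of mass $+M$.

Put $r=\rho(1-M/2\rho)^2$, and let $b$ be (13) minus its value at $a=Q=0$. In Cartesian coordinates $y=\rho\omega$, $\omega\in S^2$, the components of $b$ are $\rho^{-2}$ times smooth functions of $(1/\rho,\omega)$. Set

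$$g_-=\hat g+\zeta(T)\,\chi(u/\rho_0)\,b. \tag{14}$$

The smooth step $\zeta$ rises from 0 to 1 on $[-3/(2H),-1/H]$, and $\chi$ does so on $[1,2]$.

We call $F^-=\{T\ge0\}$ the *second fold* and $\{u\le2\rho_0\}$ the *core*. The second fold is stationary, and outside the core its metric is exactly (13). *Each end of its complete slices $T=\text{const}$ has ADM mass $-M$.*

Where the added term in (14) is nonzero, $1\le w\le2$ and $g_-$ differs by $O(1/\rho_0)$ from $w^{-2}\eta$, with $\eta$ the Minkowski metric. For large $\rho_0$ it is therefore Lorentzian there, with light speed below $c_0$. Elsewhere the light speed is $N/\psi^2\le c_0$. Thus $T$ is a time function, and every causal curve of $g_-$ obeys

$$\Big|\frac{dy}{dT}\Big|_\gamma\le c_0,\qquad \frac{d}{dT}(T+\lambda'u)\ge1-\lambda c_0>0\quad(0\le\lambda'\le\lambda). \tag{15}$$

*The junction.* For $T<0$ define $\tau$ on $W$ by $T=-\lambda u\,e^{-H\tau}$, so that $\partial W=\{\tau=0\}$. By (15), the level sets of $\tau$ are spacelike. We call $\{0\le\tau\le\varepsilon\}$ the *layer*.

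In the layer $w=-HT$. For $\rho\ge\rho_0$ the metric $g_-$ is therefore invariant under dilations of $(T,\rho)$, which are translations of $s$ at fixed $\tau$. The rest of the layer is compact. Hence $g_-$ has the form (7) in the layer, with the bounds of (C3).

Identify the layer with the part $[0,\varepsilon]\times S$ of the collar, and form the manifold $\mathcal M=F^+\cup W$. Give it the metric $g$ that equals $g_+$ on $F^+$, equals $g_-$ above the layer, and in the layer has

$$(n,\beta,h)=(1-\alpha)\,(n,\beta,h)_++\alpha\,(n,\beta,h)_-. \tag{16}$$

Here $\alpha(\tau)$ is a smooth step equal to 0 near $\tau=0$ and to 1 near $\tau=\varepsilon$. Convex combinations preserve the lower bounds on $n$ and $h$, so (16) also obeys the bounds of (C3). *The metric $g$ is smooth and nowhere degenerate.*

From (10), $n_-^{-2}=N^{-2}-(T/u)^2\psi^{-4}|du|_\gamma^2\ge N^{-2}(1-\lambda^2c_0^2)$. So $n$ is bounded independently of $\varepsilon$ and $\rho_0$, and any observer crosses the layer in proper time $O(\varepsilon)$.

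*Passage between the folds.* In the layer, $|dy/d\tau|_e$ is bounded along causal curves. Above it we have (15). Since $e$ and $\gamma$ are complete, a causal curve has an endpoint if it stays in the layer, or if it stays above the layer with $T$ bounded. A future-inextendible causal curve that reaches $S$ must therefore cross the layer and have $T\to\infty$. *It enters the second fold and remains there.*

Now follow an inextendible causal curve backwards from a point above the layer. By (15), the positive quantity $T+\lambda e^{-H\varepsilon}u$ reaches zero after a finite decrease of $T$. The curve thus enters the layer, crosses it and passes into $F^+$.

Future-directed causal curves cross $S$ in one direction only. Every inextendible causal curve of $\mathcal M$ therefore meets $F^+$ in a single nonempty segment, which is inextendible in $F^+$. *Every Cauchy surface of $F^+$ is a Cauchy surface of $\mathcal M$.*

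From here on a dot denotes differentiation in an affine parameter. Along a causal geodesic $c$ in $F^-$, the energy $E=-g(\partial_T,\dot c)$ is constant. By (14), (15) and $N\ge1$,

$$E=\big(N^2+O(\rho_0^{-2})\big)\dot T\ge\tfrac12\dot T. \tag{17}$$

So $T\to\infty$ takes infinite affine parameter. *Every causal geodesic that reaches $S$ is future complete.*

*Curvature.* In the layer, the bounds of (C3) control every polynomial invariant of the Riemann tensor and its covariant derivatives. The region $u\le\rho_0$ of $W$ is compact up to $T=0$ and stationary afterwards, so the invariants are bounded there too.

At any other point $(T_*,y_*)$ of $W$, use the coordinates $(T-T_*,y-y_*)/w(T_*)$. Each quantity $w^{j-1}d^jw/dT^j$, $j\ge1$, is bounded, because $w$ is linear wherever $w>2$. Moreover $w/\rho\le2q_0/M$, and the added term in (14) occurs only where $w\le2$. At the origin of these coordinates, the metric, its inverse and its derivatives of any given order are thus bounded independently of the point. *Each curvature invariant is bounded on $W$.*

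*Energy condition.* Consider the region above the layer and outside the core, where $\chi=1$. For $T\le-3/(2H)$ the NEC follows from (11). For $T\ge0$ it holds because the source of (13) is a Maxwell field.

For the remaining times, normalize null vectors by $k^T=1$ and label them by their direction $\nu\in S^2$ in the Gram–Schmidt frame of the Cartesian coordinates. Put $z=1/\rho$. The metric components are smooth in $(z,\omega,w,\zeta)$ up to $z=0$, and Cartesian derivatives preserve this property. Hence $\mathrm{Ric}(k,k)$ is a smooth function of $z,\omega,\nu,w,w',w'',\zeta,\zeta',\zeta''$, each ranging over a compact set. At $z=0$ it takes the value $2w''/w$ belonging to $w^{-2}\eta$. Therefore

$$\mathrm{Ric}(k,k)=2w''/w+z\,\Phi, \tag{18}$$

with $\Phi$ smooth in the same variables and independent of $\rho_0$.

On $[-3/(2H),-1/H]$, $w''$ has a positive minimum, so (18) is positive for large $\rho_0$.

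On $[-1/H,0]$ we have $\zeta\equiv1$. At $(w,w',w'')=(1,0,0)$, (18) is the Ricci curvature of (13) in a null direction, so $z\Phi\ge0$ at those values. The mean value theorem, (9) and $w\le2$ now give

$$\mathrm{Ric}(k,k)\ge w''-Cz\,\big(|w-1|+|w'|+w''\big)\ge(1-C'z)\,w''\ge0 \tag{19}$$

for large $\rho_0$. *The NEC holds on $W$ outside the layer and the core.*

*Dispersal.* Suppose that $S=\mathbb R^3$, with $(\rho,\omega)$ polar coordinates. Take $\gamma$ Euclidean and $u$ radial, with $du/d\rho>0$ for $\rho>0$. For a causal geodesic in $F^-$, let $\xi_i=g_{i\mu}\dot c^\mu$ and $D=y\cdot\xi$.

Where the added term in (14) is absent, the Hamiltonian is $\frac12(-E^2/N^2+|\xi|^2/\psi^4)$, with $N=(2-\psi)/\psi$. Hamilton's equations give

$$\dot D=\frac{|\xi|^2}{\psi^4}\Big(1+\frac{2\rho\,\partial_\rho\psi}{\psi}\Big)+\frac{2E^2\rho\,\partial_\rho\psi}{\psi^2N^3}. \tag{20}$$

For $\rho\ge\rho_0$, with $\rho_0$ large, this is at least $|\xi|^2+ME^2/2\rho$. The added term changes it by $O(\rho^{-2})(E^2+|\xi|^2)$, which is absorbed for large $\rho_0$. Hence $\dot D\ge0$ everywhere, and for each $d>0$ there is $c_d>0$ with $\dot D\ge c_dE^2/\rho$ on $\rho\ge d$. By (15) and (17), $|\xi|$ and $|\dot\rho|$ are at most $CE$.

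Suppose $\rho$ does not tend to zero. Then for some $d$ there are arbitrarily late moments with $\rho=\rho_1\ge2d$. After each one, $\rho$ stays in $[\rho_1/2,3\rho_1/2]$ for a parameter interval $\rho_1/(2CE)$, during which $D$ gains at least $c_dE/(3C)$. So $D\to\infty$, and $\rho\ge D/(CE)\to\infty$.

If instead $\rho\to0$, then $\dot y\to0$ because $\ddot y$ is bounded. The geodesic is then timelike, with energy per unit mass $N|_{\rho=0}$.

We have proved the following.

> **Theorem.** Let $F^+$ be bounded by a cut $S$, and let $M>0$, $a$, $Q$ be given. Then $F^+$ extends to a smooth Lorentzian spacetime $\mathcal M=F^+\cup W$ such that:
>
> 1. $\mathcal M$ is globally hyperbolic.
> 2. $W$ contains a stationary fold $F^-$ which, outside a spatially compact core, is exactly Kerr–Newman with parameters $(-M,a,Q)$.
> 3. Every future-inextendible causal curve that reaches $S$ enters $F^-$ and stays there. If it is a geodesic, it is future complete.
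> 4. Each polynomial invariant of the curvature and its derivatives is bounded on $W$.
> 5. The NEC holds on $W$ outside the core and a layer of arbitrarily short proper duration. If $a=Q=0$, the source outside them is a perfect fluid obeying the weak energy condition.
> 6. If $S=\mathbb R^3$ as above, all light rays in $F^-$ escape to infinity. So do all free particles, except possibly those with one particular energy per unit mass.

A causal geodesic of $\mathcal M$ can thus be incomplete only at an end that stays in $F^+$. We now exclude this in two cases.

*Kerr–Newman holes.* Let $a^2+Q^2<M^2$, and choose any $r_0$ between the horizon radii, $r_-<r_0<r_+\le2M$. Start from the globally hyperbolic block $r>r_-$, made of two exteriors, a black hole and a white hole. Remove the part $r\le r_0$ of the black hole.

What remains is an open past set, so (C1) holds. Conditions (C2) and (C3) follow from $t$-invariance, with $\tau=r_0-r$ and $y=(t,\theta,\varphi)$. Inside the hole $r$ decreases along causal curves, and $|dy/dr|_e$ is bounded on each interval $r_0\le r\le r_1<r_+$. Every inextendible causal curve that enters the hole therefore reaches $S$.

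Apply the Theorem, and then apply it again with time reversed at $r=r_0$ in the white hole. In the maximal Kerr–Newman extension, a geodesic is incomplete only if it runs into the singularity at $r=0$ [16]. Ends that stay in $r>r_0$ are thus complete. The curvature invariants are also bounded in that region.

*Collapse.* Take Vaidya's ingoing null dust,

$$g_+=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad f=1-2m(v)/r, \tag{21}$$

where $m$ is smooth and nondecreasing, $m=0$ for $v\le0$, and $m=M$ for $v\ge r_0/4$.

Let $S$ be a smooth graph $r=\ell(v)$, $v\ge-r_0/4$. We require $0\le\ell'\le1$, with $\ell=v+r_0/4$ for $v\le r_0/4$ and $\ell=r_0$ for large $v$. Put $F^+=\{v<-r_0/4\}\cup\{r>\ell(v)\}$.

The induced metric $(2\ell'-1+2m/\ell)\,dv^2+\ell^2d\Omega^2$ is Riemannian. It is flat near the centre and is the Schwarzschild cylinder for large $v$. So $S\cong\mathbb R^3$ satisfies (C2) and (C3).

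In the time $\tilde t=v-r$ we have $g_+=\eta+(2m/r)\,dv^2$, so causal curves of $g_+$ are causal for $\eta$. An inextendible causal curve in $F^+$ therefore starts at $\tilde t=-\infty$. It either reaches $\tilde t=+\infty$ or ends on $S$, where $\tilde t\ge-r_0/4$. The slice $\tilde t=-r_0$ is thus a Cauchy surface, which proves (C1). Curves inside the hole reach $S$, since otherwise they would have $v\to\infty$ within $r_0<r<2M$, which was excluded above.

Consider an end of a causal geodesic that stays in $F^+$ and has no endpoint on $S$. Since $v$ is monotone, the end lies in the flat part, in the Schwarzschild part with $r\ge r_0/2$, or in the slab $0\le v\le r_0/4$. In the first two cases it is complete. A future end cannot stay in the slab, because $\dot r\le\dot v/2$ would keep $\tilde t$ bounded.

For a past end in the slab, with angular momentum $L$, the geodesic equations are

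$$\ddot v=-\frac{m}{r^2}\dot v^2+\frac{L^2}{r^3},\qquad (\dot r-f\dot v)^{\boldsymbol\cdot}=\frac{m'}{r}\dot v^2. \tag{22}$$

Here $r\ge r_0/4$. The first equation shows that $\dot v\exp(16Mv/r_0^2)$ is nondecreasing, so $\dot v$ is bounded towards the past. The second then shows that $|\dot r|$ grows at most linearly. Reaching $\tilde t=-\infty$ takes infinite affine parameter.

> **Corollary.** For every subextremal Kerr–Newman hole, and for the collapse (21), the construction gives a smooth, globally hyperbolic, timelike and null geodesically complete spacetime with bounded curvature invariants. The exterior and the horizon are unchanged, and everything that enters the hole emerges in a fold of mass $-M$. In the collapse case the manifold is $\mathbb R^4$.

*What cannot be avoided.* Standard arguments show that some exotic matter, and some breaking of stationarity, are necessary. Consider any globally hyperbolic, null complete spacetime with noncompact Cauchy surfaces. Suppose it contains the region $v>v_0$, $r>r_0$ of (21) with $m=M$.

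For a compact set $K$, the causal past $J^-(K)$ cannot contain horizon points with arbitrarily large $v$. Otherwise, fix a horizon sphere $Z$ and take a limit of their angular positions. A future-complete horizon generator would then lie in the compact set $J^+(Z)\cap J^-(K)$, contrary to strong causality.

Every sphere with $r_0<r<2M$ is trapped. By Penrose's argument [17], the NEC fails somewhere in its causal future, hence in the future of a horizon point with the same $v$. Since $v$ is arbitrarily large, *the violation cannot be confined to a compact set.* In particular, no such continuation is a vacuum.

Next suppose that the metric keeps the form $-f(x)\,dv^2+2\,dv\,dx+R(x)^2d\Omega^2$ all the way to a second region where $\partial_v$ is timelike. Going inwards from the horizon, $f$ has a first zero $x_-$. On an outgoing radial ray inside the hole, $x$ is affine and $dv/dx=2/f$. So $v\to\infty$ as $x\to x_-$, at finite affine parameter.

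By completeness the ray then arrives at a point. Ingoing radial rays place a whole future half of a horizon generator in the past of that point, which was just excluded. *A stationary continuation of this kind cannot be both complete and globally hyperbolic.* In (10) the symmetry is broken where $w$ ceases to be linear.

Finally, the positive energy theorem [18] forces the dominant energy condition to fail on a complete asymptotically flat slice of negative mass. *Any regular fold of mass $-M$ contains exotic matter*, which here is the core.

## 2. Conclusion and Discussion

The scenario of [3], in which a black hole has no singularity and opens onto a fold of negative mass, can be realized in ordinary Lorentzian geometry. The inversion is now a measurable property of the field: distant particles are attracted in the first fold and repelled in the second. The result covers rotation, charge and formation by collapse, and it leaves neither a Cauchy horizon nor closed timelike curves.

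One may object that no field theory has been given for the transition. That is correct. The stress tensor of the layer and the core is conserved, by the Bianchi identity, but it is read off from the metric. The threshold leading to (4) is a postulate, and the gluing alone would permit any other negative mass. The slicing along which the vacuum energy decays and the term restoring $a$ and $Q$ are also prescribed. The spherical models of [11,12] do solve specified field equations, and finding such equations for the present geometry is an open problem.

It may also seem that the inversion contradicts conservation of the ADM mass. It does not, because the slices $T=\text{const}$ are not Cauchy surfaces of $\mathcal M$: observers who stay outside the hole never meet them. The values $+M$ and $-M$ belong to different spatial infinities, and each is constant in its own fold.

A last question concerns the scope of the result. What changes sign is the gravitational mass of the object, while test particles keep their rest mass. The curvature bounds depend on the hole and on the thickness of the layer. We have proved completeness for timelike and null geodesics, and make no claim about spacelike geodesics or dynamical stability.

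## References

1. K. Schwarzschild, Sitzungsber. Preuss. Akad. Wiss., 189 (1916).
2. A. Einstein and N. Rosen, Phys. Rev. **48**, 73 (1935).
3. J.-P. Petit and G. D'Agostini, Mod. Phys. Lett. A **30**, 1550051 (2015), arXiv:2103.12845.
4. E. Guendelman, A. Kaganovich, E. Nissimov and S. Pacheva, Phys. Lett. B **681**, 457 (2009); E. Guendelman, E. Nissimov, S. Pacheva and M. Stoilov, arXiv:1611.04336.
5. P. Koiran et al., Ann. Phys. **470**, 169765 (2024).
6. K. Tzanavaris, L. Boyle and N. Turok, arXiv:2412.09558.
7. A. Simpson and M. Visser, JCAP **02**, 042 (2019); J. Mazza, E. Franzin and S. Liberati, JCAP **04**, 082 (2021).
8. H. G. Ellis, J. Math. Phys. **14**, 104 (1973); K. A. Bronnikov, Acta Phys. Pol. B **4**, 251 (1973); S. Nojiri, S. D. Odintsov and D. Sáez-Chillón Gómez, arXiv:2605.16177.
9. V. P. Frolov, M. A. Markov and V. F. Mukhanov, Phys. Rev. D **41**, 383 (1990); S. Conboy and K. Lake, arXiv:gr-qc/0504036.
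10. K. A. Bronnikov, V. N. Melnikov and H. Dehnen, Gen. Rel. Grav. **39**, 973 (2007).
11. F. Del Porro, A. Platania and S. Silveravalle, arXiv:2611.21712.
12. C. Zhang, J. Lewandowski, Y. Ma and J. Yang, arXiv:2412.02487.
13. G. C. McVittie, Mon. Not. R. Astron. Soc. **93**, 325 (1933); N. Kaloper, M. Kleban and D. Martin, Phys. Rev. D **81**, 104044 (2010).
14. S. A. Fulling, F. J. Narcowich and R. M. Wald, Ann. Phys. **136**, 243 (1981).
15. S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973).
16. B. Carter, Phys. Rev. **174**, 1559 (1968).
17. R. Penrose, Phys. Rev. Lett. **14**, 57 (1965).
18. R. Schoen and S.-T. Yau, Commun. Math. Phys. **79**, 231 (1981); E. Witten, Commun. Math. Phys. **80**, 381 (1981).
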